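\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\pt}[2]{\par\medskip\noindent #1.\ \textbf{#2}\ }
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\tY}{\tilde Y}
\newcommand{\Ct}{C^{\pitchfork}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Leray cycles and weights: a local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a divisor with normal crossings in a smooth complex projective
variety $X$, with tubular neighbourhood $U$. El Zein and N\'emethi used chains
on the strata of $Y$ to represent the weight filtration on the homology of $Y$,
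$(X,Y)$, $X-Y$, $(X,X-Y)$ and $\partial U$. We give a short proof of their
theorem, with the same complexes and the same cycles. It rests on a computation
in a polydisc, where the cycles become the coordinate subtori of a torus.
\end{abstract}

\maketitle

\section{Introduction}

Leray's residue formula [L] involves a tube of small circles over a cycle of a
smooth hypersurface. If the hypersurface has normal crossings, the tube acquires
a boundary at the crossings, and must be closed up by families of tori over the
deeper strata. El Zein and N\'emethi [EN1, EN2] proved that, for projective
varieties and rational chains, only the first obstruction to doing so matters.
They also proved that the resulting cycles describe Deligne's weight filtration.
For an application, see [Har].

The proof in [EN1] is global. It takes the homology and the intersection
calculus of transverse chains from Goresky and MacPherson [GM]. It then builds
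a Poincar\'e duality map out of dual cells, and checks that this map turns
restrictions into intersections. Weights and degeneration are carried through
this duality from $Y$ and $(X,Y)$ to $(X,X-Y)$ and $X-Y$.

We reach the same theorem without intersection homology, dual cells, or the
compatibility of duality with weights. Transverse chains can be cut into small
pieces, so the comparison with Deligne's complexes can be made in a polydisc.
There it comes down to the K\"unneth formula for a torus. This one computation
shows both that Leray's lift is a quasi-isomorphism over $\Z$ and that it gives
the right filtration. The three relative cases are mapping cones. As in [EN1],
Hodge theory enters only through Deligne's general theorem on mixed Hodge
complexes, stated in III.1.2.

The complexes and the cycles are those of [EN1], and so in essence is our
treatment of $Y$ and $(X,Y)$. The local argument imitates, with chains in place
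of forms, Deligne's comparison of the two filtrations of the logarithmic complex
[D2, 3.1.8]. The passage from cosheaves to sheaves is in Bredon [B, Ch.~VI], and
generic slices and cones are classical devices. Hanamura, Kimura and Terasoma
[HKT] define intersections of transverse chains by Thom cocycles. Kimura [K]
uses a moving lemma and sheaves of such chains to compute $H^*(X,Y)$, and pairs
the chains with logarithmic forms. McCrory and Parusi\'nski [MP] treat real
varieties, where finite groups replace the tori.

Section II contains the facts about chains. Section III compares the double
complexes with Deligne's, and Section IV produces the cycles. Section V
completes the case of $\partial U$.

\pt{I.1}{The setting and the result.}

\pt{I.1.1}{The strata.}
Let $X$ be a smooth complex projective variety. Let $Y=\bigcup_{\alpha\in I}Y_\alpha$
be a normal crossing divisor with smooth components, with $I$ totally ordered.
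For $J\subset I$ put
\[
Y_J=\bigcap_{\alpha\in J}Y_\alpha,\qquad
Y_J^\circ=Y_J-\bigcup_{\alpha\notin J}Y_\alpha,\qquad
\tY^p=\coprod_{|J|=p}Y_J,
\]
where $Y_\varnothing=X$. Let $\nu(\alpha,J)$ be the number of elements of $J$
smaller than $\alpha$.

By a \emph{polydisc} we mean an open polydisc $V$, relatively compact in a
holomorphic chart, such that each $Y_\alpha$ meeting $V$ is a coordinate
hyperplane $z_\alpha=0$ through its centre. The set of these $\alpha$ is denoted
by $I_V$. Every point of $X$ is the centre of arbitrarily small polydiscs.

\pt{I.1.2}{The tubular neighbourhood.}
Let $\Pi:Z\to X$ be the fibre product of the real oriented blow-ups of the
$Y_\alpha$. Over a polydisc it replaces each $z_\alpha$, $\alpha\in I_V$, by polar
coordinates $r_\alpha\ge0$ and $u_\alpha\in S^1$. Thus $Z$ is a compact analytic
manifold with corners, with interior $X-Y$. Over $Y_J^\circ$, the map $\Pi$ is a
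bundle with fibre $(S^1)^J$.

Fix a subanalytic collar $\phi:\partial Z\times[0,1]\to Z$, for instance the flow
of an inward pointing analytic vector field. Put
\[
U=\Pi\phi(\partial Z\times[0,1)),\qquad \partial U=\Pi\phi(\partial Z\times\{1\}).
\]
The open set $U$ retracts by deformation onto $Y$. Define $h:Z\times[0,1]\to X$ by
$h(\phi(z,\lambda),\lambda')=\Pi\phi(z,\max(\lambda,\lambda'))$ on the collar, and by
$h(z,\lambda')=\Pi(z)$ elsewhere. Then $h_0=\Pi$ and $h_1(Z)\subset X-Y$, and
$h_1:\Pi^{-1}U\to\partial U$ is a homotopy equivalence.

\pt{I.1.3}{The double complexes.}
We write $C_*$ for subanalytic chains with compact support, and $\Ct_*$ for the
dimensionally transverse ones (II.1). A transverse chain $\xi$ of $Y_J$ has an
intersection $\xi\cdot Y_\alpha$ with each $Y_\alpha$, $\alpha\notin J$ (II.2.1).
For an open set $V\subset X$ consider three double complexes, which are zero
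outside the indicated columns:
\begin{align*}
\bX_{0,t}(V)&=C_t(V),\\
\bY_{s,t}(V)&=C_t(V\cap\tY^{s+1})&&(s\ge0),\\
\bT_{s,t}(V)&=\Ct_{t+2s}(V\cap\tY^{-s})&&(s\le0).
\end{align*}
The vertical differential is $\partial$. The horizontal differentials of $\bY$ and
$\bT$ send a $k$-chain $\xi$ of $Y_J$ to
\[
\iota\xi=\sum_{\alpha\in J}(-1)^{k+\nu(\alpha,J)}\,(\xi\text{ viewed in }Y_{J-\{\alpha\}}),
\qquad
\gamma\xi=\sum_{\alpha\notin J}(-1)^{k+\nu(\alpha,J)}\,\xi\cdot Y_\alpha ,
\]
respectively, with $\iota=0$ on column $0$. The total differential $D$ is the sum
of the vertical and horizontal ones.

Inclusion of chains on column $0$ defines morphisms $a:\bY\to\bX$ and
$b:\bT\to\bX$. For $f:F\to\bX$ let $\Cone(f)_{s,t}=\bX_{s,t}\oplus F_{s-1,t}$, with
$(-1)^tf$ added to the horizontal differential. Let $\bM$ be the cone of
$a+b:\bY\oplus\bT\to\bX$, moved one column to the left. The complexes of [EN1] are
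\begin{gather*}
A(Y)=\bY(X),\qquad A(X,Y)=\Cone(a)(X),\qquad A(X-Y)=\bT(X),\\
A_{s,t}(X,X-Y)=\bT_{s-1,t}(X)\quad(s\le0),\qquad A(\partial U)=\bM(U).
\end{gather*}
Each is filtered by the sums $W_s$ of the columns of index at most $s$. This gives
a spectral sequence $(E^r_{s,t},d^r)$.

\pt{I.1.4}{The cycles.}
The Leray lift $L$ sends a transverse chain of $Y_J$ to the closure in $Z$ of the
torus bundle over its part in $Y_J^\circ$ (II.2.2). For each of the five pairs we
define a map $m$ on the total complex.
\begin{itemize}
\item For $Y$ and $(X,Y)$, $m(c)$ is the component of $c$ in column $0$, read in
$C_*(Y)$ and in $C_*(X)/C_*(Y)$ respectively.
\item For $X-Y$, $m(c)=Lc\in C_*(Z)$.
\item For $(X,X-Y)$, $m(c)=h_*(Lc\times[0,1])\in C_*(\overline U)/C_*(\partial U)$.
\item For $\partial U$, $m(c)=h_{1*}L(c_{\bT})\in C_*(\partial U)$, where $c_{\bT}$ is
the component of $c$ in $\bT(U)$.
\end{itemize}
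Here $H_*(Z)=H_*(X-Y)$ and $H_*(\overline U,\partial U)=H_*(X,X-Y)$ through the
inclusions. A \emph{completion} of $c\in A_{s,t}$ is a $D$-cycle
$c^\infty=c+c_{s-1,t+1}+c_{s-2,t+2}+\cdots$ with $c_{p,q}\in A_{p,q}$.

\pt{I.1.5}{Theorem} (El Zein--N\'emethi). {\em Let $(A,B)$ be one of
$(Y,\varnothing)$, $(X,Y)$, $(X-Y,\varnothing)$, $(X,X-Y)$, $(\partial U,\varnothing)$,
and write $k=s+t$.

a) The term $E^1$ is obtained by replacing each group of chains by the
corresponding homology group. The maps $\iota$, $a$, $b$ induce the maps given by
the inclusions. The map $\gamma$ induces the signed sum of the Gysin maps, that is,
of the cap products with the Thom classes of the normal bundles of
$Y_{J\cup\{\alpha\}}$ in $Y_J$. For $\partial U$, the row $E^1_{*,t}$ is
quasi-isomorphic to
\begin{equation}\tag{$*$}
\cdots\to H_t(\tY^2)\xrightarrow{\ \iota\ }H_t(\tY^1)\xrightarrow{-\gamma a}
H_{t-2}(\tY^1)\xrightarrow{\ \gamma\ }H_{t-4}(\tY^2)\to\cdots,
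\end{equation}
and $\gamma a$ is determined by the strata and their normal bundles as in V.1.

b) The map $m$ is a quasi-isomorphism over $\Z$. Hence
$E^r_{s,t}\Rightarrow H_k(A,B;\Z)$, and the images of the groups $H_k(W_s)$ filter
the integral homology. Over $\Q$, the image of $H_k(W_s)$ is the step
$W_{-t}H_k(A,B;\Q)$ of Deligne's weight filtration. In particular
$E^\infty_{s,t}\otimes\Q=\Gr^W_{-t}H_k(A,B;\Q)$.

c) One has $d^r\otimes\Q=0$ for all $r\ge2$.

d) Over $\Q$, every representative $c\in A_{s,t}$ of a class in
$\ker(d^1|E^1_{s,t})$ has a completion $c^\infty$. Modulo $W_{-t-1}H_k(A,B;\Q)$, the
class $[m(c^\infty)]$ depends only on $[c]$. The classes $[m(c^\infty)]$ fill out
$W_{-t}H_k(A,B;\Q)$.}

\pt{I.1.6}{Example.}
Let $V=\{|z_1|,|z_2|<2\}$, with $Y\cap V=\{z_1z_2=0\}$. The points
\[
(1,1)\in X,\qquad (0,1)\in Y_1,\qquad (1,0)\in Y_2,\qquad (0,0)\in Y_1\cap Y_2
\]
are cycles of $\bT(V)$. Their lifts are a point, two circles and a torus, which
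form a basis of $H_*(\Pi^{-1}V)$. The generators of degree $p$ lie in column $-p$.
So, locally, filtering by columns amounts to filtering by degree. This is exactly
how Deligne defines the weights of $X-Y$.

\section{Preliminaries on chains}

\pt{II.1}{Transverse chains.}

\pt{II.1.1}{Conventions.}
A $k$-chain in a compact subanalytic set is a finite integral combination of
oriented $k$-dimensional subanalytic submanifolds. It is taken up to subdivision
and up to sets of smaller dimension. Its support $|\xi|$ is compact, and $C_*(O)$
is the complex of chains supported in $O$.

We use the following standard facts; see [H], [KS, \S9.2] and [DM]. If $O$ is open,
or compact and subanalytic, then $C_*(O)$ computes $H_*(O;\Z)$. Chains have direct
images under continuous subanalytic maps, and such maps do not raise dimension.
If $S'\subset S$ are compact and subanalytic, with $\dim S\le k$ and
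$\dim S'\le k-1$, then $H_k(S,S')$ is the group of $k$-chains in $S$ with boundary
in $S'$. Finally, a bounded subanalytic set of dimension $d$ in
$\mathbb R^l\times\mathbb R^e$ has fibres of dimension at most $d-e$ over generic
points of $\mathbb R^e$. A set of negative dimension is empty.

A $k$-chain $\xi$ of $Y_J$ is \emph{transverse} if, for all $K\supset J$,
\[
\dim(|\xi|\cap Y_K)\le k-2|K-J|,\qquad
\dim(|\partial\xi|\cap Y_K)\le k-1-2|K-J| .
\]
These chains form the subcomplex $\Ct_*(Y_J)$.

\pt{II.1.2}{Lemma.} {\em A chain $\xi$ supported in a union $O\cup O'$ of open sets
is the sum of a chain in $O$ and a chain in $O'$. If $\xi$ is transverse, both can
be chosen transverse.}

\begin{proof}
Using bump functions in charts, choose a continuous subanalytic function $f$ with
$f<0$ on $|\xi|-O'$ and $f>1$ on $|\xi|-O$. For $0<\lambda<1$ let $\xi'$ be the part
of $\xi$ where $f<\lambda$. Then $\xi'$ lies in $O$, the chain $\xi-\xi'$ lies in
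$O'$, and
\[
|\partial\xi'|\subset|\partial\xi|\cup(|\xi|\cap\{f=\lambda\}).
\]
For generic $\lambda$, the level $\{f=\lambda\}$ meets each nonempty set
$|\xi|\cap Y_K$ in a set of smaller dimension. So if $\xi$ is transverse, then so are
$\xi'$ and $\xi-\xi'$.
\end{proof}

\pt{II.1.3}{Lemma.} {\em If $V$ is a polydisc and $J\subset I_V$, then
$\Ct_*(V\cap Y_J)$ has the homology of a point. Any point of $V\cap Y_J^\circ$ is a
generator.}

\begin{proof}
Let $\xi$ be a transverse $k$-cycle in the convex set $N=V\cap Y_J$. If $k=0$, assume
that its multiplicities add up to zero. For $v\in N$ put
$g_v(x,\lambda)=(1-\lambda)x+\lambda v$. Then $\xi$ is the boundary of the cone
$\eta=\pm g_{v*}(\xi\times[0,1])$. We show that $\eta$ is transverse for generic $v$.

Let $J\subset K\subset I_V$ and $r=|K-J|$. For fixed $x$ and $\lambda>0$, the condition
$g_v(x,\lambda)\in Y_K$ confines $v$ to an affine subspace of real codimension $2r$.
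Hence the set
\[
\{(x,\lambda,v)\in|\xi|\times(0,1]\times N:\ g_v(x,\lambda)\in Y_K\}
\]
has dimension at most $k+1+\dim N-2r$. Its fibre over a generic $v$ therefore has
dimension at most $k+1-2r$. The value $\lambda=0$ contributes only $|\xi|\cap Y_K$.
Thus $\dim(|\eta|\cap Y_K)\le k+1-2r$, and $\partial\eta=\xi$ is transverse by
hypothesis.
\end{proof}

\pt{II.2}{The Leray lift.}

\pt{II.2.1}{Intersections.}
Let $\xi\in\Ct_k(Y_J)$ and $\alpha\notin J$. The cap product of
$[\xi]\in H_k(|\xi|,|\partial\xi|)$ with the Thom class of $Y_\alpha$, an element of
$H^2(X,X-Y_\alpha)$, lies in
\[
H_{k-2}(|\xi|\cap Y_\alpha,\ |\partial\xi|\cap Y_\alpha).
\]
By II.1.1 it is a chain, which we denote by $\xi\cdot Y_\alpha$. These bounds on its
support and on its boundary show that it is transverse in $Y_{J\cup\{\alpha\}}$.
This is the usual intersection product, the one used in [EN1]. For a cycle $\xi$,
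it represents the Gysin image of $[\xi]$ by definition.

\pt{II.2.2}{The lift.}
By transversality, $\xi$ is a combination of oriented $k$-manifolds
$\sigma\subset Y_J^\circ$. Let $L\xi\in C_{k+|J|}(Z)$ be the same combination of the
manifolds $\Pi^{-1}\sigma$. We orient them as
$\sigma\times(-S^1)\times\cdots\times(-S^1)$, with the circles in the order of $J$.

This defines a map $L:\Tot\bT(V)\to C_*(\Pi^{-1}V)$ of degree zero. It is injective,
because the strata $Y_J^\circ$ are disjoint. Also $\Pi_*L=b$, because $\Pi$ lowers
the dimension of $\Pi^{-1}\sigma$ when $J\ne\varnothing$.

\pt{II.2.3}{Proposition.} {\em One has $\partial L=L(\partial+\gamma)$.}

\begin{proof}
Let $\xi\in\Ct_k(Y_J)$ and $p=|J|$. Both $\partial L\xi$ and $L\partial\xi+L\gamma\xi$
are $(k+p-1)$-chains supported in $\Pi^{-1}|\xi|$. We compare them over each
stratum $Y_K^\circ$ with $K\supset J$.

Over $Y_J^\circ$ both are the lift of $\partial\xi$, since the fibres of the bundle
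$\Pi$ have no boundary. If $|K-J|=r\ge1$, then
\[
\dim\Pi^{-1}(|\xi|\cap Y_K^\circ)\le(k-2r)+(p+r)=k+p-r .
\]
So only the case $K=J\cup\{\alpha\}$ remains. In that case we may also discard any
subset of $|\xi|\cap Y_K^\circ$ of dimension less than $k-2$, such as
$|\partial\xi|\cap Y_K^\circ$. It therefore suffices to work in a small open set
$N\subset Y_J$, contained in a polydisc with $I_V=K$, such that $N$ misses
$|\partial\xi|$ and $\sigma=|\xi|\cap Y_\alpha\cap N$ is a connected oriented
$(k-2)$-manifold. Chains in $N$ are taken with closed supports.

Let $\pi:\tilde N\to N$ be the real oriented blow-up along $z_\alpha=0$. Let
$\tilde\xi$ be the chain of $\tilde N$ obtained by closing up the part of $\xi$
outside $Y_\alpha$. Then $\Pi^{-1}N=\tilde N\times(S^1)^J$ and
$L\xi=\tilde\xi\times(-S^1)^J$. The cycle $\partial\tilde\xi$ is carried by the
connected manifold $\sigma\times S^1$. So, for some integer $\mu$,
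\[
\partial\tilde\xi=\mu\,\sigma\times(-S^1),\qquad
\partial L\xi=(-1)^{\nu(\alpha,J)}\mu\,L\sigma .
\]
It remains to show that $\xi\cdot Y_\alpha=(-1)^k\mu\,\sigma$.

Let $\theta\in H^1(\tilde N)$ be the class of the map $u_\alpha:\tilde N\to S^1$. Up to
sign, the Thom class is the coboundary of the restriction of $\theta$ to
$N-Y_\alpha$. Put $S=|\xi|\cap N$, and let
$d:H^{BM}_{k-1}(S-\sigma)\to H^{BM}_{k-2}(\sigma)$ be the connecting map in
Borel--Moore homology. As $\pi$ is proper, $d$ is the connecting map of the pair
$(\pi^{-1}S,\sigma\times S^1)$ followed by $\pi_*$. Cap products commute with
connecting maps up to sign, and $\theta$ is defined on all of $\tilde N$. Hence
\[
\xi\cdot Y_\alpha=\pm\,d\bigl(\theta\frown\xi|_{S-\sigma}\bigr)
=\pm\,\pi_*\bigl(\theta\frown\partial\tilde\xi\bigr)=\pm\,\mu\,\sigma ,
\]
with signs that depend only on dimensions. To find the final sign, take for $\xi$
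the product of $\sigma$ with a disc in the $z_\alpha$-plane. Then
$\xi\cdot Y_\alpha=\sigma$ and $\mu=(-1)^k$, as required.
\end{proof}

Since $L$ is injective and $\partial^2=0$ on $Z$, it follows that
$(\partial+\gamma)^2=0$. So $\bT$ is indeed a double complex, and $L$ is a chain map.

\pt{II.3}{From chains to sheaves.}

\pt{II.3.1}{Cosheaves.}
Let $F(V)$ be one of the groups $\Ct_k(V\cap Y_J)$, $C_k(V\cap Y_J)$, $C_k(V\cap Y)$,
$C_k(\Pi^{-1}V)$, or a finite sum of them. Then $F(\varnothing)=0$, and $F$ commutes
with directed unions of open sets. By II.1.2, the sequence
\[
0\to F(V\cap V')\to F(V)\oplus F(V')\to F(V\cup V')\to0
\]
is exact. We refer to these $F$ as \emph{cosheaves}.

Let $G$ be $\Q$ or $\Q/\Z$. The presheaf $V\mapsto\Hom(F(V),G)$ satisfies the sheaf
axiom for two open sets and for directed unions, so it is a sheaf. It is flabby,
because $F(V)\subset F(X)$ and $G$ is injective. For $G=\Q$ we denote it by $F^\vee$.

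The same reasoning applies on $Y_J$, $Y$ and $Z$. These spaces are locally
contractible, so on each of them $C_*^\vee$ is a flabby resolution of $\Q$.

\pt{II.3.2}{Lemma.} {\em If a morphism of bounded complexes of cosheaves is a
quasi-isomorphism on all polydiscs, then it is one on all open sets.}

\begin{proof}
Apply $\Hom(-,\Q/\Z)$ to its cone. The result is a bounded complex of flabby
sheaves with acyclic stalks. Its sections over any open set therefore form an
acyclic complex. The functor $\Hom(-,\Q/\Z)$ is exact and faithful, so the cone is
acyclic on that open set.
\end{proof}

\pt{II.3.3}{Corollary.} {\em For every open $V$, the inclusion
$\Ct_*(V\cap Y_J)\subset C_*(V\cap Y_J)$ is a quasi-isomorphism.}

\medskip
This follows from II.1.3 and II.3.2. Together with II.2.1, it gives the description
of $(E^1,d^1)$ in part a) of the theorem. The complex $(*)$ is treated in V.1.

\section{The double complexes and their weights}

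\pt{III.1}{Deligne's complexes.}

\pt{III.1.1}{Definitions.}
Let $j:X-Y\to X$ be the inclusion. Consider the following filtered complexes of
sheaves on $X$:
\begin{itemize}
\item $K_X=\Q_X$, with $W_{-1}=0$ and $W_0=K_X$;
\item $K_Y=(\Q_{\tY^1}\to\Q_{\tY^2}\to\cdots)$, with $W_{-q}$ the part of degree
at least $q$;
\item $K_{X-Y}=Rj_*\Q$, with the canonical filtration $W_q=\tau_{\le q}$.
\end{itemize}
For a filtered morphism $u:K_X\to K$, let $\Fib(u)=K_X\oplus K[-1]$ be the shifted
cone, filtered by $W_qK_X\oplus(W_{q+1}K)[-1]$. Using the natural maps, put
\[
K_{X,Y}=\Fib(K_X\to K_Y),\qquad K_{X,X-Y}=\Fib(K_X\to K_{X-Y}).
\]
Let $K_{\partial U}$ be the cone of $K_X\to K_Y\oplus K_{X-Y}$, filtered by
$(W_{q-1}K_X)[1]\oplus W_qK_Y\oplus W_qK_{X-Y}$. It is acyclic outside $Y$, and
$H^*(U)=H^*(Y)$. So restriction to $U$ and the inclusion of $K_{X-Y}$ give
\begin{equation}\tag{$**$}
\HH^*(X,K_{\partial U})\xrightarrow{\ \sim\ }\HH^*(U,K_{\partial U})
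\xleftarrow{\ \sim\ }\HH^*(U,K_{X-Y})=H^*(\partial U;\Q).
\end{equation}

These are the rational parts of the mixed Hodge complexes which define the mixed
Hodge structures of our five pairs. See [D2, \S3.2] and [D3, \S\S8.1--8.3]; for
mixed cones see [PS, Ch.~3], and for $\partial U$ see [Du]. We need only the
following consequence.

\pt{III.1.2}{Theorem} (Deligne [D3, 8.1.9]). {\em For $K=K_{A,B}$, the image of
$\HH^k(X,W_qK)$ in $H^k(A,B;\Q)$ is the step $W_{k+q}$ of the weight filtration.
The hypercohomology spectral sequence of $(K,W)$ degenerates at $E_2$.}

\medskip
On homology, $W_{-l}H_k$ is the annihilator of $W_{l-1}H^k$.

\pt{III.1.3}{The method.}
Let $F$ be a bounded double complex of cosheaves. Write $F^\vee$ for the dual of its
total complex, and let $W_qF^\vee$ consist of the functionals that vanish on the
columns $s<-q$. All the graded pieces are complexes of flabby sheaves. So the
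hypercohomology spectral sequence of $F^\vee$ is dual to the spectral sequence of
$F(X)\otimes\Q$.

Suppose that $F^\vee$ is filtered quasi-isomorphic to $K_{A,B}$. This identifies
$H_*(F(X))\otimes\Q$ with $H_*(A,B;\Q)$. By III.1.2, the spectral sequence of
$F(X)\otimes\Q$ degenerates at $E^2$. Moreover, the image of $H_k(W_sF(X))\otimes\Q$ is
the annihilator of $W_{k-s-1}H^k$, which is $W_{s-k}H_k$.

To prove b) and c) for a given pair, we therefore need such a filtered
quasi-isomorphism. We must also check that $m$ is a quasi-isomorphism over $\Z$ and
induces the same identification, up to sign.

\pt{III.2}{The case of $X-Y$.}
Put $\bS(V)=C_*(\Pi^{-1}V)$. By II.3.1, $\bS^\vee$ represents $R\Pi_*\Q$. This equals
$Rj_*\Q$, since $V-Y\subset\Pi^{-1}V$ is a homotopy equivalence for every open $V$.
So we may take $K_{X-Y}=(\bS^\vee,\tau)$.

\pt{III.2.1}{Proposition.} {\em For every open $V$, the lift
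$L:\Tot\bT(V)\to\bS(V)$ is a quasi-isomorphism over $\Z$. Its dual
$L^\vee:(\bS^\vee,\tau)\to(\bT^\vee,W)$ is a filtered quasi-isomorphism.}

\begin{proof}
Let $V$ be a polydisc, and choose a point $y_J\in V\cap Y_J^\circ$ for each
$J\subset I_V$. By II.1.3, column $-p$ of $\bT(V)$ has homology only in total degree
$p$, with basis the $y_J$ such that $|J|=p$. These points are $D$-cycles, so they form
a basis of the homology of $\Tot\bT(V)$.

The angles $u_\alpha$ define a homotopy equivalence $\Pi^{-1}V\to(S^1)^{I_V}$. It carries
$Ly_J$, up to sign, to a translate of the coordinate subtorus $(S^1)^J$. These
subtori form a basis of the homology of the torus. So $L$ is a quasi-isomorphism on
polydiscs, and by II.3.2 on all open sets.

In total degree $k$, the complex $\bT$ involves only the columns $s\ge-k$. Hence
$L^\vee$ maps $\tau_{\le q}\bS^\vee$ into $W_q\bT^\vee$. We have just seen that
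$\Gr^W_p\bT^\vee$ has cohomology sheaves only in degree $p$. Therefore $W_q\bT^\vee$
has none in degrees $>q$, and $\bT^\vee/W_q$ has none in degrees $\le q$. Since
$L^\vee$ is a quasi-isomorphism, so is $\tau_{\le q}\bS^\vee\to W_q\bT^\vee$.
\end{proof}

As $m=L$, this proves b) and c) for $X-Y$.

\pt{III.3}{The case of $Y$.}
Let $V$ be a polydisc meeting $Y$. The sets $V\cap Y_J$ are convex, so the $E^1$ term
of $\bY(V)$ is the chain complex of a simplex with vertex set $I_V$. Thus
$\Tot\bY(V)$ has the homology of a point. So does the star-shaped set $V\cap Y$, and
$m$ is an isomorphism on $H_0$. By II.3.2, $m:\Tot\bY(X)\to C_*(Y)$ is a
quasi-isomorphism over $\Z$.

The dual of column $s$ is a resolution of $\Q_{\tY^{s+1}}$. So the augmentations
define a filtered quasi-isomorphism $K_Y\to\bY^\vee$. This map and $m^\vee$ are both
compatible with the augmentations from $\Q_Y$, so they give the same identification
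with $H^*(Y;\Q)$. This proves b) and c) for $Y$.

\pt{III.4}{The cones.}
The two squares
\[
\begin{array}{ccccc}
K_Y&\longleftarrow&K_X&\longrightarrow&K_{X-Y}\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\rlap{$\scriptstyle L^\vee$}\\[2pt]
\bY^\vee&\xleftarrow{\ a^\vee\ }&\bX^\vee&\xrightarrow{\ b^\vee\ }&\bT^\vee
\end{array}
\]
commute, the right one because $\Pi_*L=b$. The vertical arrows are filtered
quasi-isomorphisms. The shift of columns in I.1.3 is dual to the shift of
filtrations in III.1.1. Taking cones, and adjusting the signs of the summands, we
obtain filtered quasi-isomorphisms
\[
K_{X,Y}\to\Cone(a)^\vee,\qquad K_{X,X-Y}\to\Cone(b)^\vee,\qquad
K_{\partial U}\to\bM^\vee .
\]
So III.1.3 applies to $\Cone(a)(X)$, $\Cone(b)(X)$ and $\bM(X)$. It remains to relate
these complexes to $m$.

We shall use the following comparison principle. A morphism of bounded double
complexes which is an isomorphism on $E^2$ is one on all later terms. It is then an
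isomorphism of filtered groups on homology.

\pt{III.4.1}{The pair $(X,Y)$.}
By III.3, $\Cone(a)(X)$ maps quasi-isomorphically to the cone of $C_*(Y)\to C_*(X)$.
This cone maps quasi-isomorphically to $C_*(X)/C_*(Y)$, by the projection which
identifies its homology with $H_*(X,Y)$. The composite is $m$. This proves b) and c)
for $(X,Y)$.

\pt{III.4.2}{The pair $(X,X-Y)$.}
The complex $A(X,X-Y)$ is a subcomplex of $\Cone(b)(X)$, and a direct summand for
$\partial$. The quotient is $\Ct_*(X)\to C_*(X)$, whose $E^1$ term is acyclic by II.3.3.
So the inclusion is an isomorphism on $E^2$.

By III.2.1, $L$ gives a quasi-isomorphism from $\Cone(b)(X)$ to the cone of
$\Pi_*:C_*(Z)\to C_*(X)$. In degree $k$, the differential of the latter is
\[
(x,z)\mapsto(\partial x+(-1)^{k-1}\Pi_*z,\ \partial z).
\]
It contains the cone of $C_*(X-Y)\to C_*(X)$ as a quasi-isomorphic subcomplex. The
projection of this subcomplex to $C_*(X)/C_*(X-Y)$ identifies the homology with
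$H_*(X,X-Y)$. Since $h_0=\Pi$ and $h_1(Z)\subset X-Y$, the formula
\[
(x,z)\longmapsto x-h_*(z\times[0,1])
\]
extends this projection to a chain map on the whole cone of $\Pi_*$. On $A(X,X-Y)$ the
resulting quasi-isomorphism is $-m$, followed by the inclusion
$(\overline U,\partial U)\subset(X,X-Y)$. This proves b) and c) for $(X,X-Y)$.

\section{Rational cycles}

We show that b) and c) imply d), for any of the five pairs. Coefficients are
rational, and $\delta$ denotes the horizontal differential.

\pt{IV.1}{Completions.}
Let $c\in A_{s,t}$ represent a class in $\ker d^1$. By c), $E^2_{s,t}=E^\infty_{s,t}$. So
there is a $D$-cycle $z=z_{s,t}+z_{s-1,t+1}+\cdots$ such that $z_{s,t}$ and $c$ have the
same class in $E^2$. This means that
\[
c=z_{s,t}+\delta e+\partial f,\qquad
e\in A_{s+1,t},\quad\partial e=0,\quad f\in A_{s,t+1}.
\]
Then $z+De+Df$ is a completion of $c$.

Any two completions of $c$ and of $c+\partial f'$ differ by $Df'$ and a cycle of
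$W_{s-1}$. By b), their images under $m$ agree in homology modulo $W_{-t-1}H_k$.

Conversely, by b), every class of $W_{-t}H_k$ comes from a cycle of $W_s$. Such a cycle
is a completion of its own component in $A_{s,t}$, and this component represents a
class in $\ker d^1$. This proves d).

\pt{IV.2}{Corollary.} {\em For $p\ge0$, the space $W_{-k-p}H_k(X-Y;\Q)$ consists of the
classes of the cycles $\sum_{r\ge p}Lc_r$, where
\[
c_r\in\Ct_{k-r}(\tY^r)\otimes\Q,\qquad\partial c_p=0,\qquad
\partial c_{r+1}=-\gamma c_r\quad(r\ge p).
\]
A transverse cycle $c_p$ begins such a sequence if and only if $\gamma c_p$ is a
boundary. For $p=0$ one obtains all of $H_k(X-Y;\Q)$. For $p\ge1$ the cycles are, up to
homotopy and sign, the boundaries of the relative cycles that represent
$W_{-k-p}H_{k+1}(X,X-Y;\Q)$.}

\medskip
This is d) written out for $X-Y$. The last assertion holds because the columns
$s\le-1$ of $A(X-Y)$ make up $A(X,X-Y)$. The corollary and III.2.1 contain the
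statements III.0 and V.2.2 of [EN1].

\section{The boundary $\partial U$}

\pt{V.1}{The first term.}
Let $V$ be $U$ or $X$. By II.3.3, the differential $d^1$ of $\bM(V)$ from column $0$ to
column $-1$ is
\[
H_t(\tY^1)\oplus H_t(V)\to H_t(V)\oplus H_{t-2}(\tY^1),\qquad
(y,x)\mapsto\bigl((-1)^t(ay+x),\ \gamma x\bigr).
\]
Keep the elements $(y,-ay)$ in column $0$, the elements $(0,w)$ in column $-1$, and all
the other columns. They form a subcomplex of $E^1_{*,t}$, isomorphic to $(*)$. The
quotient is an isomorphism $H_t(V)\to H_t(V)$, so it is acyclic.

Up to the sign $(-1)^t$, the component $H_t(Y_\beta)\to H_{t-2}(Y_\alpha)$ of $\gamma a$ is
the cap product with the restriction to $Y_\beta$ of the Thom class of $Y_\alpha$. If
$\alpha\ne\beta$, this is the Gysin map to $Y_\alpha\cap Y_\beta$, followed by the inclusion
into $Y_\alpha$. If $\alpha=\beta$, it is the cap product with the first Chern class of the
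normal bundle of $Y_\alpha$. This completes the proof of a).

\pt{V.2}{Weights and degeneration.}
The inclusion $\bM(U)\subset\bM(X)$ is the identity on the subcomplex $(*)$. So it is an
isomorphism on $E^2$, and by III.4 part c) holds for $A(\partial U)=\bM(U)$.

The map $m$ is the composite
\[
\Tot\bM(U)\longrightarrow\Tot\bT(U)\xrightarrow{\ L\ }C_*(\Pi^{-1}U)
\xrightarrow{\ h_{1*}\ }C_*(\partial U).
\]
The first arrow is the projection. Its kernel is a shift of $\Cone(a)(U)$, which is
acyclic by III.3 because $H_*(Y)=H_*(U)$. The second arrow is a quasi-isomorphism by
III.2.1, and the third by I.1.2. So $m$ is a quasi-isomorphism over $\Z$.

The inclusion $\bM(U)\subset\bM(X)$ and the projection to $\bT(U)$ are dual to the two
arrows of $(**)$. Hence $m$ induces the identification required in III.1.3. This proves
b), and IV.1 gives d). Theorem I.1.5 is proved.\qed

\pt{V.3}{Remarks.}
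1) If $s\le-1$, a cycle of $W_s\bM(U)$ is the sum of a cycle from $A(X,X-Y)$ and a chain
of $\bX(U)$, on which $m$ vanishes. So for $s\le-1$ the space $W_{-t}H_k(\partial U;\Q)$ is
represented by Leray lifts of chains lying on $Y$. For $s\ge0$ the component in
$\Ct_k(U)$ enters as well. These are the two cases VI.2.3 and VI.2.4 of [EN1].

2) In [EN1] the neighbourhood $U$ is closed. Passing from $U$ to $\overline U$ enlarges
only $C_*(U)$ and $\Ct_*(U)$. By II.1.2, both quotients equal
$C_*(\overline U-Y)/C_*(U-Y)$, which is acyclic. So $E^1$ does not change, and the theorem
holds for the closed neighbourhood too.

\end{document}
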